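\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[margin=1.25in]{geometry}
\usepackage{hyperref}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{coro}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\newtheorem{rmk}[prop]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\ind}{ind}
\setlist[enumerate]{leftmargin = 2.5em}
\allowdisplaybreaks
\numberwithin{equation}{section}

\title[Stable abelian Yang--Mills--Higgs fields on K3 surfaces]{Stable solutions to the abelian Yang--Mills--Higgs equations on K3 surfaces}
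\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $L$ be a Hermitian line bundle over a K3 surface with an arbitrary Ricci-flat K\"ahler metric. If $c_1(L)^2\geq -2$, we prove that every stable solution to the abelian Yang--Mills--Higgs equations with non-zero section is a vortex for one of the compatible complex structures. More precisely, a solution with non-zero section which is not a vortex has Morse index at least $\frac14 c_1(L)^2+1$. The threshold $-2$ is optimal. Since there are no Killing fields, we replace the trace of Lawson--Simons and Bourguignon--Lawson by a trace over parallel spinors, and obtain the destabilizing variations from the index theorem.
\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a K3 surface and $g$ a Ricci-flat K\"ahler metric on it. By Yau's theorem~\cite{Yau}, each K\"ahler class contains one. Such a metric is hyperk\"ahler: it is K\"ahler for a whole $2$-sphere $\cJ$ of complex structures, all inducing the same orientation. We write $\omega_J$ for the K\"ahler form of $J\in\cJ$.

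Let $L\to M$ be a Hermitian line bundle and $\ep>0$. The self-dual abelian Yang--Mills--Higgs energy of a section $u$ and a metric connection $\nabla_A$ is
\[
E_\ep(u,\nabla_A)=\int_M \ep^2|F_A|^2+|\nabla_Au|^2+\frac{(1-|u|^2)^2}{4\ep^2}\,d\mu_g ,
\]
and its critical points are the solutions of
\begin{equation}\label{eq:YMH}
\left\{
\begin{array}{rl}
\nabla_A^*\nabla_Au&=\frac{1-|u|^2}{2\ep^2}\,u,\\[2pt]
\ep^2d^*F_A&=-i\im\langle\nabla_Au,u\rangle .
\end{array}
\right.
\end{equation}

Each $J\in\cJ$ gives a way of completing the square in $E_\ep$, found by Bradlow~\cite{Br} as an extension of Bogomol'nyi's identity on surfaces. With $\Lambda_J$ denoting contraction with $\omega_J$, it reads
\begin{align}
E_\ep(u,\nabla_A)={}&\int_M 2|\bar\partial_Au|^2+4\ep^2|F_A^{0,2}|^2+\Big|\ep\, i\Lambda_JF_A-\frac{1-|u|^2}{2\ep}\Big|^2d\mu_g\nonumber\\
&+2\pi\, c_1(L)\cdot[\omega_J]-4\pi^2\ep^2c_1(L)^2.\label{eq:Bogol}
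\end{align}
The second line does not depend on $(u,\nabla_A)$. Hence $E_\ep$ is minimized by any solution of the vortex equations
\begin{equation}\label{eq:vortex}
\bar\partial_Au=0,\qquad F_A^{0,2}=0,\qquad i\Lambda_JF_A=\frac{1-|u|^2}{2\ep^2}.
\end{equation}
We call $(u,\nabla_A)$ a \emph{vortex} if it satisfies~\eqref{eq:vortex} for some $J\in\cJ$. Anti-vortices are included, since $-J\in\cJ$.

Two numbers govern the existence of vortices:
\[
\deg L:=\max_{J\in\cJ}\ c_1(L)\cdot[\omega_J],\qquad \chi(L):=\tfrac12c_1(L)^2+2 .
\]
The intersection form of $M$ is even, so $\chi(L)>0$ exactly when $c_1(L)^2\geq-2$. In that case the Riemann--Roch theorem gives $L$ a holomorphic section for a maximizing $J$. Bradlow's theorem~\cite{Br} then produces one vortex for each effective divisor in the class, provided $4\pi\deg L<\ep^{-2}|M|$.

Vortices are stable solutions of~\eqref{eq:YMH}, and our concern is the converse. Cheng~\cite{Ch2} proved it on the round $S^2$ and on flat $2$-tori, and raised the question for K\"ahler manifolds of higher dimension, in particular $\CC\PP^n$. His argument depends on having many Killing fields, whereas a K3 surface has none. Our main result says that on K3 the converse holds nevertheless, as soon as the Riemann--Roch number is positive.

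\begin{thm}\label{thm:main}
Let $g$ be any Ricci-flat K\"ahler metric on a K3 surface $M$, let $\ep>0$, and suppose $c_1(L)^2\geq-2$. Let $(u,\nabla_A)$ be a weak solution to~\eqref{eq:YMH}, and assume one of the following:
\begin{enumerate}
\item[(H)] $u\not\equiv0$.
\item[(H')] $4\pi\deg L\leq\ep^{-2}|M|$.
\end{enumerate}
Then either $(u,\nabla_A)$ is a vortex, or its Morse index is at least $\frac12\chi(L)$. In particular, if $(u,\nabla_A)$ is stable, then it is a vortex.
\end{thm}

\begin{coro}\label{coro:min}
If $c_1(L)^2\geq-2$, then for every $\ep>0$ each stable solution to~\eqref{eq:YMH} is an absolute minimizer of $E_\ep$.
\end{coro}

The topological hypothesis cannot be weakened. Write $\lambda^+$ for the self-dual part of $\lambda\in H^2(M;\RR)$, and call $g$ \emph{generic} if $\lambda^+,\mu^+$ are linearly independent whenever $\lambda,\mu\in H^2(M;\ZZ)$ are. This excludes a null set in the moduli space of Ricci-flat metrics (Remark~\ref{rmk:generic}).

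\begin{thm}\label{thm:sharp}
In each of the following cases, for all sufficiently small $\ep$ there is a stable solution to~\eqref{eq:YMH} with $u\not\equiv0$ which is not a vortex.
\begin{enumerate}
\item[(a)] $g$ is arbitrary, and $L$ belongs to a certain infinite set of line bundles depending on $g$.
\item[(b)] $g$ is generic, and $c_1(L)$ is any primitive class with $c_1(L)^2\leq-4$.
\end{enumerate}
\end{thm}

\begin{rmk}\label{rmk:main}
\begin{enumerate}
\item[(1)] For generic $g$ and primitive $c_1(L)$, the two theorems give a complete answer: stable solutions with $u\not\equiv0$ are vortices for all $\ep$ if and only if $c_1(L)^2\geq-2$.
\item[(2)] We do not know whether the factor $\frac12$ in the index bound is optimal. The proof uses that the positive spinor bundle has trivial holonomy, so it does not treat $\CC\PP^n$ or Calabi--Yau manifolds of higher dimension.
\end{enumerate}
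\end{rmk}

We next describe related work. Theorems deducing first-order equations from stability include those of Lawson--Simons~\cite{LS} for currents in $\CC\PP^n$, Bourguignon--Lawson~\cite{BL} and Stern~\cite{St} for Yang--Mills connections on homogeneous $4$-manifolds, and Micallef~\cite{Mi} for minimal surfaces in $\RR^4$. For~\eqref{eq:YMH}, besides~\cite{Ch2}, Cheng~\cite{Ch1} and Jin~\cite{Jin} showed that the vacuum is the only stable solution on the round $S^n$, for $n\geq4$ and $n=3$ respectively. Badran~\cite{Ba} recently proved that stable solutions on $\RR^4$ with quadratic energy growth are vortices. In these four papers the base is homogeneous, and the test variations are built from Killing or conformal vector fields.

By the work of Pigati--Stern~\cite{PiSt}, solutions of bounded energy concentrate along generalized minimal surfaces as $\ep\to0$. The closest precedents for Theorem~\ref{thm:main} lie on that side. Micallef--Wolfson~\cite{MW1} used Riemann--Roch to obtain conditions under which a stable minimal surface in a hyperk\"ahler $4$-manifold is holomorphic. Donaldson~\cite{Do} showed that a non-holomorphic minimal surface with normal Euler number at least $-3$ is not \emph{strictly} stable; see~\cite[Theorem 5.1]{MW2}. Micallef--Wolfson~\cite{MW2} also found area minimizers in a K3 surface which are not holomorphic. Theorem~\ref{thm:main} has the same threshold as Donaldson's result. However, it yields actual instability, it holds at every fixed $\ep$, and it assumes nothing about the zero set of $u$.

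\vskip 2mm
\noindent\textbf{Method.} Take $\ep=1$, and let $S^\pm$ be the spinor bundles. To a solution $(u,\nabla_A)$ we attach the elliptic operator
\[
\cD(\varphi,\alpha)=(D_A\varphi+u\alpha,\ D\alpha-\bar u\varphi),\qquad \varphi\in\Gamma(S^+\otimes L),\quad\alpha\in\Gamma(S^-).
\]
It has the form of the linearized Seiberg--Witten operator~\cite{Wi}, and is a four-dimensional version of the operator of Jackiw--Rossi~\cite{JR}. Its index is $\frac12c_1(L)^2$. If the solution is not a vortex, the field equations supply two independent elements of the cokernel, so the kernel has dimension at least $\chi(L)$.

Contracting $\varphi$ with the two parallel spinors gives two sections of $L$. We use these sections and their multiples by $i$ as variations of $u$, and in each case we choose the variation of the connection optimally, by means of a Green's operator. The main step is to show that the sum of the four second variations is a double integral over $M\times M$, whose sign is determined by Kato's inequality. Because $S^-$ is not flat, that inequality is strict, and the sum is negative.

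Pairing harmonic spinors with parallel ones to produce Jacobi fields is an old device for instantons~\cite{BCL}. Averaging over multiplication by $i$ is standard in this subject, and was applied to~\eqref{eq:YMH} in~\cite{Ba}. Also, the smaller eigenvalue of the endomorphism $H$ below is one of the two defect functions of~\cite{Ba}. The new ingredient is the two-point formula in Proposition~\ref{prop:trace}, which controls these variations at a solution that does not satisfy any first-order equation.

\vskip 2mm
\noindent\textbf{Notation.} Hermitian products are linear in the first slot, and $(\cdot,\cdot)$ and $\|\cdot\|$ denote the $L^2$ product and norm. The metric identifies $L\otimes\bar L$ with $\CC$, so that $\bar uv=\langle v,u\rangle$. We fix a smooth metric connection $\nabla_0$ and write $\nabla_A=\nabla_0-iA$. The Laplacian $\Delta=dd^*+d^*d$ is non-negative.

Replacing $g$ by $\ep^{-2}g$ turns $E_\ep$ into a constant multiple of $E_1$, and preserves the hypotheses and conclusions of Theorem~\ref{thm:main} and Corollary~\ref{coro:min}. Therefore \emph{we take $\ep=1$ in Sections~\ref{sec:weitz}--\ref{sec:stable}}, and we set $E=E_1$ and $h=\frac12(1-|u|^2)$.

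\vskip 2mm
\noindent\textbf{Organization.} Section~\ref{sec:weitz} contains the facts we need about spinors and Green's kernels. In Section~\ref{sec:basics} we discuss the second variation and rewrite the field equations in terms of spinors. Theorem~\ref{thm:main} and Corollary~\ref{coro:min} are proved in Section~\ref{sec:stable}, and Theorem~\ref{thm:sharp} in Section~\ref{sec:sharp}.

\section{Weitzenb\"ock formulas and Green's kernels}\label{sec:weitz}

The background recalled here can be found in~\cite{LM,Mo}. The manifold $M$ is spin, and $S^\pm$ are Hermitian bundles of rank two with structure group $SU(2)$. Clifford multiplication, extended complex linearly, satisfies
\[
c(\xi)c(\eta)=c(\xi\wedge\eta)-g(\xi,\eta),\qquad c(\xi)^*=-c(\bar\xi)
\]
for complex covectors $\xi,\eta$. A $2$-form acts on $S^+$ through its self-dual part, as a trace-free endomorphism. This endomorphism is Hermitian when the form is imaginary.

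Since $g$ is hyperk\"ahler, $S^+$ is trivialized by its two-dimensional space $\cP$ of parallel sections. We identify every fiber of $S^+$ with $\cP$ and fix an orthonormal basis $\Psi_1,\Psi_2$. Each unit $\Psi\in\cP$ determines some $J\in\cJ$, and every $J$ arises in this way. For a complex covector $\xi$ and an imaginary $2$-form $F$, the two are related by
\begin{equation}\label{eq:dictionary}
\begin{gathered}
|c(\xi)\Psi|^2=2|\xi^{0,1}|^2,\qquad \langle c(F)\Psi,\Psi\rangle=-i\Lambda_JF,\\
|c(F)\Psi|^2=2|F^+|^2=|\Lambda_JF|^2+4|F^{0,2}|^2 .
\end{gathered}
\end{equation}
Let $D$ be the Dirac operator and $D_A$ its twist by $\nabla_A$. As $g$ is Ricci-flat and $M$ has signature $-16$, the formulas of Bochner, Lichnerowicz and Atiyah--Singer take the following form.

\begin{prop}\label{prop:weitz}
\begin{enumerate}
\item[(a)] $\Delta=\nabla^*\nabla$ on $1$-forms, $D^2=\nabla^*\nabla$ on $S^\pm$, and $D_A^2=\nabla_A^*\nabla_A+c(F_A)$ on $S^\pm\otimes L$.
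\item[(b)] The operator $D_A:\Gamma(S^+\otimes L)\to\Gamma(S^-\otimes L)$ has complex index $\chi(L)$, and $D:\Gamma(S^-)\to\Gamma(S^+)$ has complex index $-2$.
\end{enumerate}
\end{prop}

\begin{lemm}\label{lemm:algebra}
Let $\xi,\eta$ be complex covectors at a point, and let $z_1,z_2\in\CC$. Then:
\begin{enumerate}
\item[(a)] $\sum_{l=1}^2\langle c(\xi)\Psi_l,c(\eta)\Psi_l\rangle=2\langle\xi,\eta\rangle$.
\item[(b)] $|c(\bar\xi)(\bar z_1\Psi_2-\bar z_2\Psi_1)|=|c(\xi)(z_1\Psi_1+z_2\Psi_2)|$.
\end{enumerate}
\end{lemm}
\begin{proof}
We have $c(\eta)^*c(\xi)=\langle\xi,\eta\rangle-c(\bar\eta\wedge\xi)$, and taking the trace over $S^+$ gives (a). For (b), let $N$ be the restriction of $c(\xi)^*c(\xi)$ to $S^+$. Then $\tr N=2|\xi|^2$ and $c(\bar\xi)^*c(\bar\xi)=2|\xi|^2-N$. We may assume $|z_1|^2+|z_2|^2=1$, in which case $\Psi=z_1\Psi_1+z_2\Psi_2$ and $\Psi'=\bar z_1\Psi_2-\bar z_2\Psi_1$ are orthonormal. Hence
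\[
|c(\bar\xi)\Psi'|^2=\tr N-\langle N\Psi',\Psi'\rangle=\langle N\Psi,\Psi\rangle .\qedhere
\]
\end{proof}

Now let $u\not\equiv0$ be a smooth section of $L$. On any Hermitian bundle with a metric connection, $\nabla^*\nabla+|u|^2$ is positive definite. We denote its inverse by $G$, whatever the bundle. Parallel bundle maps commute with $G$. The integral kernel of $G$ is Hermitian symmetric, smooth off the diagonal, and $O(\operatorname{dist}^{-2})$ near it. We write $G_0(x,y)>0$ for the kernel on functions, and $G_-(x,y):S^-_y\to S^-_x$ for the kernel on $S^-$.

The non-strict form of the next lemma is a well-known consequence of Kato's inequality; see~\cite{HSU}.

\begin{lemm}\label{lemm:Kato}
For all $x\neq y$, the operator norm of $G_-(x,y)$ satisfies
\[
|G_-(x,y)|_{\mathrm{op}}<G_0(x,y).
\]
\end{lemm}
\begin{proof}
Let $\zeta\in\Gamma(S^-)$ and $s=G\zeta$, and put $s_\delta=(|s|^2+\delta^2)^{1/2}$ for $\delta>0$. Then $\Delta s_\delta\leq s_\delta^{-1}\re\langle\nabla^*\nabla s,s\rangle$, and so
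\[
(\Delta+|u|^2)s_\delta\leq|\zeta|+\delta|u|^2 .
\]
Since $G(|u|^2)=1$, this gives $s_\delta\leq G|\zeta|+\delta$, and hence $|G\zeta|\leq G|\zeta|$. Letting $\zeta$ concentrate at $y$, we get $|G_-(x,y)w|\leq G_0(x,y)$ for every unit $w\in S_y^-$.

Fix $y$ and $w$, and now let $s=G_-(\cdot,y)w$, which solves $(\nabla^*\nabla+|u|^2)s=0$ on $M\setminus\{y\}$. Suppose that the non-negative function $\psi=G_0(\cdot,y)-|s|$ vanishes somewhere. Near any of its zeros, $s$ does not vanish, and with $e=s/|s|$ we have
\[
(\Delta+|u|^2)\psi=|s|\,|\nabla e|^2\geq0 .
\]
By the strong maximum principle, the zero set of $\psi$ is open. It is also closed in the connected set $M\setminus\{y\}$. Thus $\psi\equiv0$, and $e$ is a parallel unit section of $S^-$ over $M\setminus\{y\}$.

The curvature of $S^-$ therefore annihilates $e$. It takes values in $\mathfrak{su}(2)$, whose non-zero elements are invertible, so $S^-$ is flat. As $S^+$ is flat too, so is $g$. This is impossible, because $M$ has Euler characteristic $24$.
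\end{proof}

\section{The second variation and the field equations in spinor form}\label{sec:basics}

As in~\cite{Ch2}, let $\cC$ be the set of pairs $(u,\nabla_A)$ with $u\in W^{1,2}\cap L^\infty$ and $A\in W^{1,2}$. A weak solution is an element of $\cC$ at which the first variation of $E$ vanishes. For a section $v$ and a real $1$-form $a$, the second derivative of $E(u+tv,\nabla_A-ita)$ at $t=0$ is given by (see~\cite{GuSi,Ch2})
\begin{align}
\tfrac12\delta^2E(v,a)=\int_M&|da|^2+|\nabla_Av|^2+|u|^2|a|^2-h|v|^2+(\re\langle u,v\rangle)^2\nonumber\\
&-2\big\langle a,\ \re\langle iu,\nabla_Av\rangle+\re\langle iv,\nabla_Au\rangle\big\rangle\,d\mu_g .\label{eq:second}
\end{align}

\begin{defi}
The \emph{Morse index} of a weak solution is the largest dimension of a real vector space of smooth pairs $(v,a)$ on which $\delta^2E$ is negative definite. The solution is \emph{stable} if its Morse index is zero.
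\end{defi}

The following is standard; compare~\cite{PiSt,Ch2}.

\begin{prop}\label{prop:regularity}
\begin{enumerate}
\item[(a)] Every weak solution is gauge equivalent to a smooth solution with the same Morse index.
\item[(b)] $E$ attains its infimum on $\cC$. Each minimizer is a stable weak solution.
\end{enumerate}
\end{prop}
\begin{proof}
(a) Choose $\theta\in W^{2,2}$ with $d^*(A+d\theta)=0$, and pass to $(e^{i\theta}u,A+d\theta)$. Since $W^{1,2}\subset L^4$, multiplication by $e^{i\theta}$ is an isomorphism of $W^{1,2}$, and the first and second variations are continuous on $W^{1,2}$. So the new pair is a weak solution with the same index.

In this gauge,~\eqref{eq:YMH} gives
\[
|\Delta A|\leq C(1+|A|+|\nabla_0u|),\qquad |\nabla_0^*\nabla_0u|\leq C(1+|A|^2+|A||\nabla_0u|).
\]
Thus $A\in W^{2,2}$, so $A\in L^p$ for all $p<\infty$. Then $u\in W^{2,q}$ for all $q<2$, so $\nabla_0u\in L^r$ for all $r<4$. It follows that $A,u\in W^{2,r}$ for all $r<4$, and further iteration gives smoothness.

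(b) Replacing $u$ by $u/\max\{1,|u|\}$ does not increase $E$. So there is a minimizing sequence with $|u|\leq1$ and $d^*A=0$. As $b_1(M)=0$, both $A$ and $u$ stay bounded in $W^{1,2}$. By lower semicontinuity, a weak limit of a subsequence is a minimizer. The last assertion is clear.
\end{proof}

From now on, $(u,\nabla_A)$ is a smooth solution. We work with the usual gauge-corrected form
\[
Q(v,a):=\tfrac12\delta^2E(v,a)+\|d^*a+\re\langle iu,v\rangle\|^2 .
\]
To expand it, note that
\[
\re\langle iu,\nabla_Av\rangle=d\re\langle iu,v\rangle-\re\langle i\nabla_Au,v\rangle,\qquad \re\langle iv,\nabla_Au\rangle=-\re\langle i\nabla_Au,v\rangle .
\]
Integrating by parts in~\eqref{eq:second} and using Proposition~\ref{prop:weitz}(a), we find
\begin{equation}\label{eq:Q}
Q(v,a)=P(v)+\big((\nabla^*\nabla+|u|^2)a,a\big)+4\big(a,\re\langle i\nabla_Au,v\rangle\big),
\end{equation}
where
\[
P(v):=\int_M|\nabla_Av|^2+(|u|^2-h)|v|^2\,d\mu_g .
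\]
We use the same formula to define $P$ on sections of $S^+\otimes L$.

\begin{lemm}\label{lemm:count}
Let $W$ be a finite-dimensional real vector space, and let $\pi_1,\dots,\pi_r$ be linear maps from $W$ to the space of smooth pairs $(v,a)$. If $\sum_jQ(\pi_jw)<0$ for all $w\neq0$, then the Morse index is at least $\frac1r\dim W$.
\end{lemm}
\begin{proof}
By~\eqref{eq:Q}, $Q$ is the quadratic form of a self-adjoint operator of Laplace type. Let $V$ be the sum of its negative eigenspaces. Since $\frac12\delta^2E\leq Q$, the Morse index is at least $\dim V$. If $r\dim V<\dim W$, then some $w\neq0$ has all $\pi_jw$ orthogonal to $V$. This gives $Q(\pi_jw)\geq0$ for every $j$, a contradiction.
\end{proof}

Next we optimize over the variation of the connection.

\begin{lemm}\label{lemm:average}
Assume $u\not\equiv0$. Given a section $v$ of $L$, define complex $1$-forms by $\xi=v\,\overline{\nabla_Au}$ and $b=-2G\xi$. Then
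\[
Q(v,\im b)+Q(iv,\re b)=2P(v)-4(G\xi,\xi).
\]
\end{lemm}
\begin{proof}
We have $\re\langle i\nabla_Au,v\rangle=\re(i\bar\xi)$ and $\re\langle i\nabla_Au,iv\rangle=\re\bar\xi$. So by~\eqref{eq:Q} the left-hand side equals
\[
2P(v)+\big((\nabla^*\nabla+|u|^2)b,b\big)+4\re(b,\xi).
\]
The last two terms are $4(G\xi,\xi)$ and $-8(G\xi,\xi)$.
\end{proof}

To express the field equations in terms of spinors, we introduce the bundle maps
\[
T:=c(\nabla_Au):S^+\to S^-\otimes L,\qquad H:=h+c(F_A):S^+\to S^+ .
\]
The map $H$ is Hermitian, with trace $2h$. If the unit spinor $\Psi\in\cP$ corresponds to $J$, then~\eqref{eq:dictionary} gives
\begin{equation}\label{eq:TH}
|T\Psi|^2=2|\bar\partial_Au|^2,\qquad |H\Psi|^2=|h-i\Lambda_JF_A|^2+4|F_A^{0,2}|^2 .
\end{equation}
Thus~\eqref{eq:vortex} says exactly that $T\Psi=0$ and $H\Psi=0$.

\begin{prop}\label{prop:identities}
Let $(u,\nabla_A)$ be a smooth solution with $u\not\equiv0$, and let $\Psi\in\cP$. Then:
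\begin{enumerate}
\item[(a)] $D_A(T\Psi)=uH\Psi$ and $D(H\Psi)=-\bar u\,T\Psi$.
\item[(b)] $\displaystyle\langle H(x)\Psi,\Psi\rangle=\int_MG_0(x,y)\,|T(y)\Psi|^2\,d\mu_g(y)$. In particular, $h\geq0$.
\item[(c)] If $\Psi\neq0$ and $T\Psi\equiv0$, then $(u,\nabla_A)$ is a vortex.
\end{enumerate}
\end{prop}
\begin{proof}
Since $\Psi$ is parallel, $T\Psi=D_A(u\Psi)$. Proposition~\ref{prop:weitz}(a) and the first equation of~\eqref{eq:YMH} then give
\[
D_A(T\Psi)=(\nabla_A^*\nabla_Au)\Psi+u\,c(F_A)\Psi=uH\Psi .
\]
Also, $D(H\Psi)=c(dh+dF_A+d^*F_A)\Psi$. Here $dF_A=0$, and by the second equation of~\eqref{eq:YMH},
\[
dh+d^*F_A=-\re\langle\nabla_Au,u\rangle-i\im\langle\nabla_Au,u\rangle=-\bar u\,\nabla_Au .
\]
This proves (a). Applying $D$ to the second identity in (a) and using the first, we obtain
\begin{equation}\label{eq:Heq}
(\nabla^*\nabla+|u|^2)(H\Psi)=-c(\overline{\nabla_Au})\,T\Psi=T^*T\Psi .
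\end{equation}
Pairing with the parallel spinor $\Psi$ gives $(\Delta+|u|^2)\langle H\Psi,\Psi\rangle=|T\Psi|^2$, which is (b). Finally, if $T\Psi\equiv0$, then $H\Psi\equiv0$ by~\eqref{eq:Heq}, and (c) follows from~\eqref{eq:TH}.
\end{proof}

The same notation gives a quick check of~\eqref{eq:Bogol}. For any smooth pair and any unit $\Psi\in\cP$, Proposition~\ref{prop:weitz}(a) and~\eqref{eq:dictionary} yield
\[
\|T\Psi\|^2+\|H\Psi\|^2=\int_M|\nabla_Au|^2+h^2+2|F_A^+|^2-(|u|^2+2h)\,i\Lambda_JF_A\,d\mu_g .
\]
It remains to use $|u|^2+2h=1$ and the Chern--Weil formulas
\[
2\|F_A^+\|^2=\|F_A\|^2+4\pi^2c_1(L)^2,\qquad\int_Mi\Lambda_JF_A\,d\mu_g=2\pi\,c_1(L)\cdot[\omega_J].
\]

\section{Stable solutions on bundles with \texorpdfstring{$c_1(L)^2\geq-2$}{c1 squared at least -2}}\label{sec:stable}

Until the proof of Theorem~\ref{thm:main}, we fix a smooth solution $(u,\nabla_A)$ with $u\not\equiv0$. Consider the complex linear elliptic operator
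\begin{gather*}
\cD:\Gamma(S^+\otimes L)\oplus\Gamma(S^-)\to\Gamma(S^-\otimes L)\oplus\Gamma(S^+),\\
\cD(\varphi,\alpha)=(D_A\varphi+u\alpha,\ D\alpha-\bar u\varphi).
\end{gather*}

\begin{lemm}\label{lemm:kernel}
If $(u,\nabla_A)$ is not a vortex, then $\dim_\CC\ker\cD\geq\chi(L)$.
\end{lemm}
\begin{proof}
Terms of order zero do not affect the index, so $\ind\cD=\chi(L)-2$ by Proposition~\ref{prop:weitz}(b). The formal adjoint of $\cD$ is
\[
\cD^*(\varphi',\alpha')=(D_A\varphi'-u\alpha',\ D\alpha'+\bar u\varphi').
\]
By Proposition~\ref{prop:identities}(a), the map $\Psi\mapsto(T\Psi,H\Psi)$ sends $\cP$ into $\ker\cD^*$. By Proposition~\ref{prop:identities}(c), it is injective. Hence $\dim_\CC\ker\cD^*\geq2$.
\end{proof}

\begin{lemm}\label{lemm:energy}
Let $(\varphi,\alpha)\in\ker\cD$, and put $X=c(\overline{\nabla_Au})\varphi\in\Gamma(S^-)$. Then $\alpha=GX$, and
\[
P(\varphi)=(GX,X)-\iint_{M\times M}G_0(x,y)\,|T(y)\varphi(x)|^2 .
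\]
Here $T(y)$ acts on $\varphi(x)$ through the identification $S_x^+=\cP=S^+_y$.
\end{lemm}
\begin{proof}
Applying $D$ to $D\alpha=\bar u\varphi$ and using $D_A\varphi=-u\alpha$, we get $\nabla^*\nabla\alpha=X-|u|^2\alpha$. That is, $\alpha=GX$. The same two equations give
\[
\|D_A\varphi\|^2+\big\||u|\varphi\big\|^2=\big\||u|\alpha\big\|^2+\|D\alpha\|^2=(GX,X).
\]
By Proposition~\ref{prop:weitz}(a), the left-hand side equals $P(\varphi)+(H\varphi,\varphi)$. To finish, apply Proposition~\ref{prop:identities}(b) at each point $x$ to the spinor $\varphi(x)$.
\end{proof}

We can now define the variations. Given $(\varphi,\alpha)\in\ker\cD$, write $\varphi=v_1\Psi_1+v_2\Psi_2$, where $v_1,v_2$ are sections of $L$. Set
\[
\xi_k=v_k\,\overline{\nabla_Au},\qquad b_k=-2G\xi_k\qquad(k=1,2),
\]
and consider the trace
\[
\cT(\varphi):=\sum_{k=1}^2\big[Q(v_k,\im b_k)+Q(iv_k,\re b_k)\big].
\]
To compute it, let $Y_l=c(\overline{\nabla_Au})\Psi_l\in\Gamma(S^-\otimes\bar L)$, and define
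\[
Z(x,y):=\overline{v_1(x)}\,Y_2(y)-\overline{v_2(x)}\,Y_1(y)\ \in\ S_y^-\otimes\bar L_x\otimes\bar L_y .
\]
Letting $G_-(x,y)$ act on the first factor, we see that $G_-(x,y)Z(x,y)$ and $Z(y,x)$ lie in the same space.

\begin{prop}\label{prop:trace}
For $(\varphi,\alpha)\in\ker\cD$ we have $|Z(x,y)|=|T(y)\varphi(x)|$, and
\begin{equation}\label{eq:trace}
\cT(\varphi)=-2\iint_{M\times M}G_0(x,y)|Z(x,y)|^2+\re\big\langle G_-(x,y)Z(x,y),Z(y,x)\big\rangle .
\end{equation}
\end{prop}
\begin{proof}
The first statement is Lemma~\ref{lemm:algebra}(b), once unit vectors in $L_x$ and $L_y$ are chosen.

For the second, introduce the four sections
\[
X_{kl}:=v_kY_l=c(\xi_k)\Psi_l\in\Gamma(S^-),
\]
and note that $X=X_{11}+X_{22}$. The bundle map $\xi\mapsto c(\xi)\Psi_l$ is parallel, so it commutes with $G$. Lemma~\ref{lemm:algebra}(a) therefore gives
\[
2(G\xi_k,\xi_k)=\sum_l(GX_{kl},X_{kl}).
\]
Since $\Psi_1,\Psi_2$ are parallel, we also have $P(v_1)+P(v_2)=P(\varphi)$. Combining Lemmas~\ref{lemm:average} and~\ref{lemm:energy}, we obtain
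\begin{align}
\tfrac12\cT(\varphi)&=P(\varphi)-\sum_{k,l}(GX_{kl},X_{kl})\nonumber\\
&=(GX,X)-\sum_{k,l}(GX_{kl},X_{kl})-\iint G_0|Z|^2\nonumber\\
&=2\re(GX_{11},X_{22})-(GX_{12},X_{12})-(GX_{21},X_{21})-\iint G_0|Z|^2 .\label{eq:almost}
\end{align}

On the other hand, abbreviate $G_-=G_-(x,y)$. For any indices $j,k,l,m$, moving the scalar factors across the Hermitian product gives
\[
\big\langle G_-\overline{v_j(x)}\,Y_k(y),\ \overline{v_l(y)}\,Y_m(x)\big\rangle=\big\langle G_-X_{lk}(y),X_{jm}(x)\big\rangle .
\]
Consequently,
\begin{align*}
\big\langle G_-Z(x,y),Z(y,x)\big\rangle={}&\langle G_-X_{12}(y),X_{12}(x)\rangle+\langle G_-X_{21}(y),X_{21}(x)\rangle\\
&-\langle G_-X_{22}(y),X_{11}(x)\rangle-\langle G_-X_{11}(y),X_{22}(x)\rangle .
\end{align*}
The integral of this expression over $M\times M$ is the negative of the sum of the first three terms in~\eqref{eq:almost}. This proves~\eqref{eq:trace}.
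\end{proof}

\begin{coro}\label{coro:negative}
If $(u,\nabla_A)$ is not a vortex, then $\cT(\varphi)<0$ for every non-zero $(\varphi,\alpha)\in\ker\cD$.
\end{coro}
\begin{proof}
We have
\[
\big|\langle G_-(x,y)Z(x,y),Z(y,x)\rangle\big|\leq\tfrac12|G_-(x,y)|_{\mathrm{op}}\big(|Z(x,y)|^2+|Z(y,x)|^2\big),
\]
and $|G_-(x,y)|_{\mathrm{op}}$ is symmetric in $x$ and $y$. Hence Proposition~\ref{prop:trace} implies
\begin{equation}\label{eq:final}
\cT(\varphi)\leq-2\iint_{M\times M}\big(G_0(x,y)-|G_-(x,y)|_{\mathrm{op}}\big)\,|T(y)\varphi(x)|^2 .
\end{equation}
By Lemma~\ref{lemm:Kato}, the weight in this integral is positive off the diagonal. So if $\cT(\varphi)\geq0$, then $T(y)\varphi(x)=0$ for all $x\neq y$, and by continuity for all $x$ and $y$.

Since $\alpha=GX$ is determined linearly by $\varphi$, there is a point $x$ with $\varphi(x)\neq0$. Write $\varphi(x)=\Psi\otimes\ell$ with $\Psi\in\cP$ and $\ell\in L_x$. Then $\Psi\neq0$ and $T\Psi\equiv0$. By Proposition~\ref{prop:identities}(c), the solution is a vortex, contrary to assumption.
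\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:regularity}(a), we may take the solution to be smooth. Suppose that it is not a vortex.

Assume first that (H) holds. By Lemma~\ref{lemm:kernel}, the space $\ker\cD$ has real dimension at least $2\chi(L)$. The four pairs in the definition of $\cT$ depend real linearly on $(\varphi,\alpha)$. So Corollary~\ref{coro:negative} and Lemma~\ref{lemm:count} with $r=4$ show that the Morse index is at least $\frac12\chi(L)$.

The remaining case is that (H') holds and $u\equiv0$. Then $F_A$ is harmonic. Since $b^+(M)=3$, the form $iF_A^+$ is a constant combination of K\"ahler forms. Thus $c(F_A)$ is a constant trace-free Hermitian endomorphism of $\cP$, with eigenvalues $\pm\kappa$ for some $\kappa\geq0$. By~\eqref{eq:dictionary} and (H'),
\[
\kappa=\max_{J\in\cJ}\,i\Lambda_JF_A=\frac{2\pi\deg L}{|M|}\leq\frac12 .
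\]
Here $T=0$ and $h=\frac12$. If $\kappa=\frac12$, an eigenvector for $-\kappa$ would satisfy $H\Psi=0$, and the solution would be a vortex by~\eqref{eq:TH}. Hence $\kappa<\frac12$.

By Proposition~\ref{prop:weitz}(b), the kernel of $D_A$ on $S^+\otimes L$ has real dimension at least $2\chi(L)$. If $\varphi=v_1\Psi_1+v_2\Psi_2$ is a non-zero element of it, then Proposition~\ref{prop:weitz}(a) gives
\[
Q(v_1,0)+Q(v_2,0)=\|\nabla_A\varphi\|^2-\tfrac12\|\varphi\|^2\leq\big(\kappa-\tfrac12\big)\|\varphi\|^2<0 .
\]
Lemma~\ref{lemm:count} with $r=2$ now shows that the Morse index is at least $\chi(L)$.

Finally, $\chi(L)>0$ because $c_1(L)^2\geq-2$. So in both cases the solution is unstable.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{coro:min}]
The infimum of $E$ is attained at a smooth pair, by Proposition~\ref{prop:regularity}. So~\eqref{eq:Bogol} shows that vortices minimize $E$ on $\cC$. If (H') holds, the corollary follows from Theorem~\ref{thm:main}.

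Suppose (H') fails. We claim that every stable solution has $u\equiv0$. Otherwise, by Theorem~\ref{thm:main}, there is a vortex with $u\not\equiv0$, for some $J\in\cJ$. Since $F_A^{0,2}=0$, the class $c_1(L)^+$ is a multiple of $[\omega_J]$, and so $|c_1(L)\cdot[\omega_J]|=\deg L$. Integrating the last equation of~\eqref{eq:vortex} and using $0\leq h\leq\frac12$, we get $2\pi\deg L\leq\frac12|M|$. This is (H'), so the claim is proved.

In particular, a minimizer has $u\equiv0$. All solutions with $u\equiv0$ have the same harmonic curvature, and hence the same energy. Therefore every stable solution is a minimizer.
\end{proof}

\section{Stable solutions which are not vortices}\label{sec:sharp}

In this section $\ep$ is again a parameter.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Fix $L$ with $c_1(L)\neq0$. Since $M$ is simply connected, $L$ has only one connection $\nabla_B$ with harmonic curvature, up to gauge. So $(0,\nabla_B)$ is the only solution with vanishing section, for every $\ep$. For a fixed section $v\not\equiv0$, the second variation at this solution is
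\[
\delta^2E_\ep(v,0)=2\|\nabla_Bv\|^2-\ep^{-2}\|v\|^2 ,
\]
which is negative for small $\ep$. For such $\ep$, the minimizer given by Proposition~\ref{prop:regularity} is a stable solution with $u\not\equiv0$.

If this minimizer is a vortex for $J$, then $u$ is a holomorphic section. Its zero divisor is then a non-empty effective $J$-holomorphic divisor, Poincar\'e dual to $c_1(L)$. It suffices to rule out such a divisor for every $J\in\cJ$.

(a) The divisor has area $c_1(L)\cdot[\omega_J]\leq\deg L$, counted with multiplicity. Integrating a basis of harmonic $2$-forms over it, we find
\[
|c_1(L)|\leq C\deg L ,
\]
where $|\cdot|$ is a fixed norm on $H^2(M;\RR)$ and $C$ depends only on $g$ and this norm. The degree extends to a seminorm on $H^2(M;\RR)$ which vanishes on the $19$-dimensional space of anti-self-dual classes. So the classes violating the inequality form a non-empty open cone, and this cone contains infinitely many integral classes.

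(b) Let $\Gamma$ be an irreducible component of the divisor. Both $[\Gamma]$ and $c_1(L)$ have type $(1,1)$, so their self-dual parts are multiples of $[\omega_J]$. As $g$ is generic, $[\Gamma]$ and $c_1(L)$ are linearly dependent. As $c_1(L)$ is primitive, $[\Gamma]=m\,c_1(L)$ for an integer $m$, and $m\neq0$ because $\Gamma$ has positive area. Hence $\Gamma^2\leq-4$. But the adjunction formula on a K3 surface gives $\Gamma^2=2p_a(\Gamma)-2\geq-2$, where $p_a$ is the arithmetic genus.
\end{proof}

\begin{rmk}\label{rmk:generic}
Generic metrics exist in abundance. The period map sends a Ricci-flat metric to its space of self-dual classes, which is a positive definite $3$-plane in $H^2(M;\RR)$. By the Torelli theorem and the surjectivity of the period map, this identifies the moduli space of marked unit-volume metrics locally with the Grassmannian of such planes, and its image has full measure; see~\cite[Section 12.K]{Be}.

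For independent $\lambda,\mu\in H^2(M;\ZZ)$, the projections $\lambda^+,\mu^+$ are dependent exactly when the two independent linear forms defined by $\lambda$ and $\mu$ become dependent on the $3$-plane. This is a proper algebraic condition, and there are only countably many pairs $(\lambda,\mu)$.

Moreover, the K3 lattice contains a hyperbolic plane, so it has primitive classes of every even square. Thus Theorem~\ref{thm:sharp}(b) applies with $c_1(L)^2=-4$, the first value not covered by Theorem~\ref{thm:main}.
\end{rmk}

\end{document}
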